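\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=7ex}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\expb}{\exp^\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\renewcommand{\d}{\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}

\begin{document}

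\title{Sharp dimension-free exponential inequalities for Markov generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal constant in dimension-free exponential inequalities of Adams type is determined for every symmetric Markov generator and all its integer powers. It is governed by the decay of entropy along the semigroup. For data in $\exp L^\beta$ with $\beta\ge1$, symmetry is not needed. The constant is computed for all Ornstein-Uhlenbeck operators, including the non-symmetric and degenerate ones. For symmetric diffusions, the sharp Gaussian inequalities of Cianchi, Musil and Pick, with their critical constants, are shown to be equivalent to Gross' logarithmic Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Let $L$ be the generator of a Markov semigroup $(P_t)$ on a space $\XX$, with an invariant probability measure $\mu$. For $n\in\N$, the generator of $n$ independent copies of the process is the operator
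\begin{equation*}
 L_n=L^{(1)}+\dots+L^{(n)}
\end{equation*}
on $(\XX^n,\mu^n)$, where $L^{(i)}$ acts on the $i$-th variable. If $Lu=u''-xu'$ on $\R$, then $\mu^n$ is the Gauss measure $\gamma_n$ and $L_n$ is the Ornstein-Uhlenbeck operator. If $\XX$ has two points, then $L_n$ is a Laplacian on the discrete cube. Since the work of Nelson \cite{Nel} and Gross \cite{Gro}, the Sobolev inequalities of main interest in this setting are those whose constants do not depend on $n$.

We study inequalities of this kind in exponential classes. Fix $m\in\N$ and $\beta>0$, and write $\expb(t)=e^{t^\beta}$. The problem is to find the values of $\theta$ for which
\begin{equation}\label{E:main}
 \sup_{n\in\N}\ \sup_u\int_{\XX^n}\expb(\theta|u|)\,\d\mu^n<\infty,
\end{equation}
where $u$ ranges over the functions in the domain of $L_n^m$ such that
\begin{equation}\label{E:constraint}
 \int_{\XX^n}u\,\d\mu^n=0\qquad\text{and}\qquad\int_{\XX^n}\expb(|L_n^mu|)\,\d\mu^n\le M,
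\end{equation}
and $M>1$ is given. We call $\theta_\beta$ the supremum of those $\theta\ge0$ for which \eqref{E:main} holds for every $M>1$. The corresponding Euclidean problem was solved by Moser \cite{Mos} and Adams \cite{Ada}, and Adams' method was carried over to singular kernels on measure spaces in \cite{FM}.

For the Ornstein-Uhlenbeck operator and $m=1$, Cianchi, Musil and Pick \cite{CMP} proved that $\theta_\beta=2/\beta$. They also showed that this value is admissible for every $M$ if $\beta\le1$, and for some $M$, but not for all, if $\beta>1$. A companion result for the gradient is in \cite{CMP1}. Their proof is based on symmetrization, and it reaches the optimal constant because the isoperimetric sets of the Gauss space are known. For most generators nothing of the sort is available. Hypercontractivity is known to yield Orlicz-Sobolev embeddings \cite{Fei,BM}, but we are not aware of a result identifying the optimal constant in \eqref{E:main} for a general class of generators.

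We show that this constant is determined by entropy. Given a probability density $\vr$ on $(\XX,\mu)$, let $\Ent(\vr)=\int\vr\log\vr\,\d\mu$, and let $\vr_t=P_t^*\vr$ be its evolution. The \emph{entropy curves} of $L$ are the functions
\begin{equation*}
 t\mapsto\frac{\Ent(\vr_t)}{\Ent(\vr)},\qquad\text{where }0<\Ent(\vr)<\infty.
\end{equation*}
Let $\HH$ be the set of their finite convex combinations, and define
\begin{equation}\label{E:K}
 K_\beta=\sup_{h\in\HH}\int_0^\infty\frac{t^{m-1}}{(m-1)!}\,h(t)^{1/\beta}\,\d t\in(0,\infty].
\end{equation}
This number involves one copy of $\XX$ only. So does the number $\theta_\beta^{(1)}\in[0,\infty]$, which is defined like $\theta_\beta$, but with $n=1$ in \eqref{E:main}.

\begin{theorem}[Optimal constant]\label{T:main}
Let $L$ be any Markov generator and let $m\in\N$.
\par\noindent{\rm Part 1.} Let $\beta\in[1,\infty)$. Then $\theta_\beta=1/K_\beta$. More precisely:
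\begin{enumerate}[label={\rm(1.\roman*)}]
\item for $0<\theta<1/K_\beta$, inequality \eqref{E:main} is true for all $M>1$;
\item for $\theta>1/K_\beta$, inequality \eqref{E:main} is false for all $M>1$.
\end{enumerate}
{\rm Part 2.} Let $\beta\in(0,1)$. Then assertion {\rm(1.ii)} is still valid. If $L$ is symmetric, then
\begin{equation}\label{E:min}
 \theta_\beta=\min\bigl\{1/K_\beta,\ \theta_\beta^{(1)}\bigr\}.
\end{equation}
\end{theorem}

No curvature bound, isoperimetric inequality or smoothing property is assumed. Both terms in \eqref{E:min} are needed. If $\XX$ is finite and $L$ is irreducible, then $\theta^{(1)}_\beta=\infty$. If $\mu$ has no atoms and $Lu=\int u\,\d\mu-u$, then $\theta_\beta^{(1)}=1$, whereas $h(t)\le e^{-t}$ for $h\in\HH$, so that $1/K_\beta\ge\beta^{-m}>1$.

The supremum in \eqref{E:K} can be computed for every Ornstein-Uhlenbeck operator. Let $B$ be a real $d\times d$ matrix whose eigenvalues have negative real part, and such that $Q=-\frac12(B+B^T)$ is positive semidefinite. The operator
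\begin{equation}\label{E:OU}
 Lu=\tr(Q\nabla^2u)+Bx\cdot\nabla u
\end{equation}
has invariant measure $\gamma_d$. Every hypoelliptic Ornstein-Uhlenbeck operator with an invariant probability measure takes this form after a linear change of variables.

\begin{theorem}[Ornstein-Uhlenbeck operators]\label{T:OU}
Let $L$ be given by \eqref{E:OU}, let $m\in\N$ and $\beta>0$. Then
\begin{equation}\label{E:OU-constant}
 \frac1{\theta_\beta}=\max_D\int_0^\infty\frac{t^{m-1}}{(m-1)!}\Bigl(\tr\bigl(e^{tB}De^{tB^T}\bigr)\Bigr)^{1/\beta}\d t,
\end{equation}
where $D$ ranges over the positive semidefinite symmetric matrices with unit trace.
\end{theorem}

The choice $B=-I$, $m=1$ gives back the constant $2/\beta$. For the kinetic Fokker-Planck operator $\partial_v^2-v\partial_v+v\partial_x-x\partial_v$ and $m=\beta=1$, the right-hand side of \eqref{E:OU-constant} is the largest eigenvalue of $\int_0^\infty e^{tB^T}e^{tB}\,\d t=\frac12\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$, whence $\theta_1=1-1/\sqrt5$. Sharp decay estimates for these semigroups can be found in \cite{AE,ASS}. Formula \eqref{E:OU-constant} requires more than the optimal decay at each time, since one matrix $D$ has to serve for all times.

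We next turn to the critical value of $\theta$. Recall Nelson's hypercontractive estimate
\begin{equation}\label{E:Nelson}
 \|P_t\|_{L^a(\mu)\to L^b(\mu)}\le1\qquad\text{whenever }1<a\le b\le1+e^{2t}(a-1).
\end{equation}
This property alone implies the critical inequalities of \cite{CMP}, in any order.

\begin{theorem}[Critical inequalities]\label{T:critical}
Assume that \eqref{E:Nelson} holds. Let $m\in\N$ and $\theta=(2/\beta)^m$.
\begin{enumerate}
\item If $\beta\in(0,1]$, then \eqref{E:main} holds for every $M>1$.
\item If $\beta\in(1,\infty)$, then \eqref{E:main} holds for some $M>1$ depending only on $m$ and $\beta$.
\end{enumerate}
The supremum in \eqref{E:main} is bounded in terms of $m$, $\beta$ and $M$ only. If, in addition, $L$ is symmetric and $-1$ belongs to its spectrum, then $\theta_\beta=(2/\beta)^m$.
\end{theorem}

Thus the discrete cube with the uniform measure, and products of spheres, have exactly the Gaussian constants once their spectral gap is normalized to $1$; see \cite{Gro,MW} for \eqref{E:Nelson} in these cases.

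Our last result is a converse. By a symmetric diffusion we mean a symmetric generator whose Dirichlet form $\EE$ obeys the chain rule, as in \cite{BGL}.

\begin{theorem}[Equivalence with Gross' inequality]\label{T:Gross}
Let $L$ be a symmetric diffusion and let $m\in\N$. The following assertions are equivalent.
\begin{enumerate}
\item $\Ent(\phi^2)\le2\,\EE(\phi,\phi)$ for every $\phi$ in the domain of $\EE$ with $\|\phi\|_{L^2(\mu)}=1$.
\item Inequality \eqref{E:main} holds with $\theta=(2/\beta)^m$ for every $\beta\in(0,1]$ and every $M>1$.
\item $\limsup_{\beta\to0^+}\beta^m\theta_\beta\ge2^m$.
\end{enumerate}
\end{theorem}

In particular, the logarithmic Sobolev constant of a diffusion can be read off from the exponential integrability of the solutions to its Poisson equation. The closest earlier result known to us is Gozlan's theorem \cite{Goz}, which identifies Talagrand's transportation inequality with dimension-free Gaussian concentration.

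Three questions are not settled here: formula \eqref{E:min} for general non-symmetric generators, the validity of \eqref{E:main} at $\theta=\theta_\beta$ beyond Theorem~\ref{T:critical}, and the existence of extremals.

\section{Outline of the approach}

\subsection*{From level sets to entropy}
The mean of $u$ over a set of measure $e^{-N}$ is an integral in time of the means of $(-L_n)^mu$ with respect to $\vr_t$, where $\vr$ is the normalized indicator of that set. If $\beta\ge1$, each of these means is at most about $\Ent(\vr_t)^{1/\beta}$. The chain rule for entropy then leads from $\XX^n$ to $\XX$. This tensorization argument goes back to information theory; see Ahlswede and G\'acs \cite{AG}, and Yu \cite{Yu} for exact exponents in small-set expansion under one Markov kernel. Here it is used at all times at once.

\subsection*{Small and large coordinates}
If $\beta<1$, entropy no longer controls the means in question. We write $\log\vr$ as a sum of conditional contributions of the coordinates, and separate those below $\sqrt N$ from the others. The small ones obey a law of large numbers and account for $K_\beta$. The large ones are few, and are handled by the inequality on one copy of $\XX$. Their position among the $n$ coordinates is random, so that this inequality has to be recast in a form which can be summed over any number of coordinates.

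\subsection*{Optimality}
As in \cite{AG,Goz,Yu}, the trial functions come from product densities and the law of large numbers.

\subsection*{The critical constant}
At the critical value the preceding estimates fall short by a logarithmic term. We recover it by cutting the ranges of both $|u|^\beta$ and $|L_n^mu|^\beta$ into intervals whose length is the square root of their distance from the origin.

\subsection*{Article structure}
Sections~\ref{S:entropy} and \ref{S:basic} contain the background and the basic estimates. The case $\beta<1$ is treated in Section~\ref{S:split}, and the trial functions are built in Section~\ref{S:sharp}. Theorems~\ref{T:main} and \ref{T:OU} are proved in Section~\ref{S:proofs}, and Theorems~\ref{T:critical} and \ref{T:Gross} in Section~\ref{S:critical}.

\section{Semigroups and entropy}\label{S:entropy}

\subsection*{Setting}
Throughout, $\XX$ is a standard Borel space and $\mu$ is not a Dirac mass. The operators $P_t$ are given by Markov kernels $P_t(x,\cdot)$, jointly measurable in $(t,x)$, which preserve $\mu$ and form a strongly continuous semigroup on $L^2(\mu)$. Domains of generators are understood in $L^2$. The adjoints $P_t^*$ are positive, preserve constants and integrals, and form a strongly continuous semigroup on $L^1(\mu)$. The product semigroup on $\XX^n$ is also denoted by $P_t$. A \emph{density} is a probability density with respect to $\mu$ or $\mu^n$, and these measures are usually omitted from integrals and norms. We set
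\begin{equation*}
 p=\frac1\beta\qquad\text{and}\qquad k(t)=\frac{t^{m-1}}{(m-1)!}.
\end{equation*}
The letters $C$ and $c$ denote positive constants which may depend on $L$, $m$, $\beta$ and $M$, but never on $n$.

\subsection*{Entropy}
Let $\Phi(s)=s\log s-s+1\ge0$. Then $\Ent(\vr)=\int\Phi(\vr)$, and $\Ent(\vr_t)$ is non-increasing in $t$ by Jensen's inequality. We shall use Pinsker's inequality $\|\vr-1\|_1^2\le2\Ent(\vr)$ and the variational formula
\begin{equation}\label{E:Gibbs}
 \Ent(\vr)=\sup\Bigl\{\int\phi\vr:\ \phi\text{ bounded},\ \int e^\phi=1\Bigr\}.
\end{equation}
The latter shows that $\Ent$ is lower semicontinuous in $L^1$. Hence entropy curves tend to $1$ as $t\to0^+$, and $K_\beta>0$.

\subsection*{Conditional densities}
Given a density $\vr$ on $\XX^n$ and $t\ge0$, let $X=(X_1,\dots,X_n)$ have density $\vr$. Conditionally on $X$, let $Y_1,\dots,Y_n$ be independent, with laws $P_t(X_i,\cdot)$. For $t=0$ we take $Y=X$. The vector $Y$ has density $\vr_t$. Let $\vr^i$ be the conditional density of $X_i$ given $X_1,\dots,X_{i-1}$. It is a random density on $\XX$, and
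\begin{equation}\label{E:chain}
 \log\vr(X)=\sum_{i=1}^n\log\vr^i(X_i),\qquad\Ent(\vr)=\sum_{i=1}^n\E\Ent(\vr^i).
\end{equation}
Let $\FF_i$ be the $\sigma$-algebra generated by $X_j,Y_j$ with $j\le i$. Conditionally on $\FF_{i-1}$, the variable $X_i$ has density $\vr^i$ and $Y_i$ has density $\vr^i_t=P_t^*\vr^i$. Jointly measurable versions of all these functions are fixed once and for all.

\begin{lemma}\label{L:tensor}
Let $\vr$ be a density on $\XX^n$ with finite entropy, and let $\bar h(t)=\sup_{h\in\HH}h(t)$. Then
\begin{equation}\label{E:tensor}
 \Ent(\vr_t)\le\bar h(t)\Ent(\vr)\qquad\text{and}\qquad\int_0^\infty k(t)\Ent(\vr_t)^p\,\d t\le K_\beta\Ent(\vr)^p.
\end{equation}
Moreover, for every measurable $\psi\ge0$ on $\XX^n$,
\begin{equation}\label{E:change}
 \E\,\frac{\psi(Y)}{\prod_i\vr^i_t(Y_i)}\le\int\psi\,\d\mu^n.
\end{equation}
\end{lemma}

\begin{proof}
The conditional density of $Y_i$ given $Y_1,\dots,Y_{i-1}$ is a conditional expectation of $\vr_t^i$. By the chain rule and the convexity of entropy, $\Ent(\vr_t)\le\sum_i\E\Ent(\vr^i_t)$. We may assume that $\Ent(\vr)>0$. By \eqref{E:chain}, the last sum equals $h(t)\Ent(\vr)$, where $h$ is an average of entropy curves with respect to a probability measure independent of $t$. By the strong law of large numbers and Fubini's theorem, $h$ is the limit almost everywhere of a sequence in $\HH$. Thus \eqref{E:tensor} follows, via Fatou's lemma.

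Next, the conditional expectation of $\psi(Y)/\vr_t^n(Y_n)$ given $\FF_{n-1}$ is at most $\int\psi(Y_1,\dots,Y_{n-1},y)\,\d\mu(y)$. Iteration yields \eqref{E:change}.
\end{proof}

The argument for the next lemma is that of Datko's theorem \cite{Dat}.

\begin{lemma}\label{L:Datko}
One has $K_\beta<\infty$ if and only if $\bar h(t)\le Ce^{-ct}$ for $t\ge0$. In this case $\|P_tf\|_2\le Ce^{-ct}\|f\|_2$ for every $f\in L^2(\mu^n)$ with mean zero, and
\begin{equation}\label{E:rep}
 u=\int_0^\infty k(t)P_tf\,\d t
\end{equation}
is the unique function with mean zero such that $(-L_n)^mu=f$.
\end{lemma}

\begin{proof}
Entropy curves are non-increasing, so that $\bar h(t)^pt^m/m!\le K_\beta$. Also, $\bar h\le1$ and $\bar h(t+s)\le\bar h(t)\bar h(s)$. Hence $K_\beta<\infty$ forces exponential decay, and the converse is obvious. Applying \eqref{E:tensor} to $\vr=1+\delta v$, with $v$ bounded and of mean zero, and letting $\delta\to0$, we find $\|P_t^*v\|_2^2\le\bar h(t)\|v\|_2^2$. The bound for $P_t$ follows by duality, and \eqref{E:rep} is the usual formula for the powers of the resolvent.
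\end{proof}

\section{Basic estimates}\label{S:basic}

In this section we assume that $K_\beta<\infty$. We consider a function $g\ge0$ and a density $\vr$ on $\XX^n$ such that
\begin{equation}\label{E:pair}
 \int e^g\le M\qquad\text{and}\qquad\vr\le e^N,
\end{equation}
where $N\ge2$. Then $\Ent(\vr)\le N$ and $\vr_t\le e^N$. By \eqref{E:Gibbs},
\begin{equation}\label{E:first}
 \int g\vr_t\le\Ent(\vr_t)+\log M.
\end{equation}
Moreover, $\int_{\{g>N+r\}}\vr_t\le Me^{-r}$ for $r>0$. Therefore, for every $q>0$,
\begin{equation}\label{E:moments}
 \Bigl(\int g^q\vr_t\Bigr)^{1/q}\le N+C(q,M).
\end{equation}

\begin{lemma}\label{L:tail}
Let $f$ have mean zero, and let $g=|f|^\beta$ and $\vr$ satisfy \eqref{E:pair}. There exists $C_0>0$, independent of $n$, $f$, $\vr$ and $N$, such that, with $T_N=C_0\log N$,
\begin{equation}\label{E:tail1}
 \int_{T_N}^\infty k(t)\Bigl|\int f\vr_t\Bigr|\,\d t\le C.
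\end{equation}
Moreover, for every $T>0$,
\begin{equation}\label{E:tail2}
 \int_T^\infty k(t)\Bigl|\int f\vr_t\Bigr|\,\d t\le CN^p\bigl(e^{-cT}+N^{-c}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz and Pinsker inequalities, \eqref{E:tensor} and \eqref{E:moments},
\begin{equation*}
 \Bigl|\int f\vr_t\Bigr|=\Bigl|\int f(\vr_t-1)\Bigr|\le\|\vr_t-1\|_1^{1/2}\Bigl(\int g^{2p}(\vr_t+1)\Bigr)^{1/2}\le CN^{p+1/4}\,\bar h(t)^{1/4}.
\end{equation*}
Lemma~\ref{L:Datko} gives \eqref{E:tail1}. Now let $q=\min\{p,\frac12\}$. By H\"older's inequality, \eqref{E:first} and \eqref{E:moments},
\begin{equation*}
 \int g^p\vr_t\le\Bigl(\int g\vr_t\Bigr)^q\Bigl(\int g^{\frac{p-q}{1-q}}\vr_t\Bigr)^{1-q}\le CN^p\bigl(\bar h(t)^q+N^{-q}\bigr).
\end{equation*}
Use this bound for $T\le t\le T_N$, and \eqref{E:tail1} for larger $t$.
\end{proof}

\begin{corollary}\label{C:reduction}
Let $K>0$. Assume that, for all $T>0$ and $M>1$,
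\begin{equation}\label{E:goal}
 \limsup_{N\to\infty}\ \sup\ N^{-p}\int_0^Tk(t)\int g^p\vr_t\,\d\mu^n\,\d t\le K,
\end{equation}
the supremum being taken over all $n$, $g$ and $\vr$ as in \eqref{E:pair}. Then $\theta_\beta\ge1/K$.
\end{corollary}

\begin{proof}
Fix $M>1$ and $K'>K$. Let $u$ obey \eqref{E:constraint} and let $f=(-L_n)^mu$. By \eqref{E:rep}, \eqref{E:tail2} and \eqref{E:goal}, there exists $N_0$, independent of $n$ and $u$, such that $\int u\vr\le K'N^p$ whenever $N\ge N_0$ and $\vr\le e^N$. If the set $\{u>K'N^p\}$ had measure at least $e^{-N}$, its normalized indicator would violate this bound. The same applies to $-u$. Thus $\mu^n(|u|>K'N^p)\le2e^{-N}$ for $N\ge N_0$, and \eqref{E:main} holds for $\theta<1/K'$.
\end{proof}

\section{Small and large coordinates}\label{S:split}

Here $\beta<1$, so that $p>1$. Fix $T>0$ and $\kappa>0$. Given a jointly measurable family $\psi=(\psi_t)_{0<t<T}$ of nonnegative functions on $\XX$, set
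\begin{equation*}
 S\psi(x)=\Bigl(\int_0^Tk(t)\,P_t(\psi_t^p)(x)\,\d t\Bigr)^{1/p}.
\end{equation*}
Call $\psi$ \emph{admissible} if $\int e^{\psi_t}\le2$ for every $t$. We say that \emph{condition} (W) holds if there exists a constant $C_T$ such that
\begin{equation}\label{E:W}
 \mu(S\psi>\kappa r)\le C_Te^{-r}\qquad\text{for }r>0,
\end{equation}
either for all admissible families or, in case $L$ is symmetric, for all admissible families independent of $t$. Below, the value of $C_T$ may change from line to line.

\begin{lemma}\label{L:large}
Assume {\rm(W)}. Let $\eps\in(0,1)$, $a\ge3/\eps$, and let $\vr$ be a density on $\XX$ with finite entropy. There exists a family $\psi=\psi[\vr,a]$ with the following property. Let $t\in(0,T)$, let $X$ have density $\vr$ and let $Y$ have conditional law $P_t(X,\cdot)$. Then the probability that $a\le\log\vr(X)<a+1$ and that at least one of the inequalities
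\begin{equation}\label{E:large}
 \log\vr_t(Y)\le\psi_t(Y)+\eps a,\qquad S\psi(X)\le\kappa a
\end{equation}
fails does not exceed $C_Te^{-\eps a}\Ent(\vr)$.
\end{lemma}

\begin{proof}
We first choose functions $\ell_t$ such that
\begin{equation}\label{E:ell}
 \log\vr_t\le\ell_t\quad\text{a.e.}\qquad\text{and}\qquad\int_{\{\ell_t>3\}}e^{\ell_t}\le C_1\Ent(\vr),
\end{equation}
with an absolute constant $C_1$. If \eqref{E:W} holds for all admissible families, take $\ell_t=\log\vr_t$ and note that $s\le\Phi(s)$ for $s\ge e^3$.

Otherwise $L$ is symmetric, and we take $\ell_t=\log\vr^*$, where $\vr^*$ is the supremum of $\vr_s$ over all rational $s\ge0$. The first property in \eqref{E:ell} holds by continuity in $L^1$. For the second one we use Rota's argument \cite{Rot}. Let $(Z_s)$ be the stationary Markov process, at rational times. The variables $\vr_s(Z_s)=\E[\vr(Z_0)\,|\,Z_r,\ r\ge s]$ form a reverse martingale. By Doob's inequality, their supremum $V$ satisfies $\PP(V>\tau)\le\frac2\tau\int_{\{\vr>\tau/2\}}\vr$. By symmetry, $\vr_{2s}(Z_0)=\E[\vr_s(Z_s)\,|\,Z_0]\le\E[V\,|\,Z_0]$. Therefore
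\begin{equation*}
 \int(\vr^*-4)_+\le\E(V-4)_+\le2\int\vr\log_+(\vr/2)\le C\int\Phi(\vr),
\end{equation*}
and \eqref{E:ell} follows.

Now define
\begin{equation*}
 \psi_t=(\ell_t-\eps a)_+\,\chi_{\{\ell_t\le(1+\eps)a\}}\qquad\text{and}\qquad\delta=C_1e^{-\eps a}\Ent(\vr).
\end{equation*}
The assertion is trivial unless $0<\delta\le1$. By \eqref{E:ell},
\begin{equation*}
 0\le\psi_t\le a,\qquad\int_{\{\psi_t>0\}}e^{\psi_t}\le\delta,\qquad\mu\bigl(\ell_t>(1+\eps)a\bigr)\le\delta e^{-a}.
\end{equation*}
Let $D=\log(1/\delta)$. Since $(1+D/a)\psi_t\le\psi_t+D$, the family $(1+D/a)\psi$ is admissible. It is independent of $t$ whenever $\ell_t$ is. Inequality \eqref{E:W}, applied to this family with $r=a+D$, reads
\begin{equation*}
 \mu(S\psi>\kappa a)\le C_T\,\delta e^{-a}.
\end{equation*}
Finally, on the event $\{a\le\log\vr(X)<a+1\}$, the law of $X$ is dominated by $e^{a+1}\mu$. By invariance, so is the law of $Y$. Hence the probability in question is at most $e(1+C_T)\delta$.
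\end{proof}

\begin{proposition}\label{P:split}
Assume {\rm(W)}, and assume that $K_\beta\le\kappa^p$. Then \eqref{E:goal} holds for the given $T$ and every $M>1$, with $K=\kappa^p$.
\end{proposition}

\begin{proof}
Let $g$ and $\vr$ be as in \eqref{E:pair}, and let $X$, $Y$, $\vr^i$ and $\FF_i$ be as in Section~\ref{S:entropy}. Set $H_i=\Ent(\vr^i)$, so that $\sum_i\E H_i\le N$. Fix $\eps\in(0,1)$ and let $R=\lceil\sqrt N\,\rceil$, with $N$ so large that $R\ge3/\eps$. Call the index $i$ \emph{small} if $\log\vr^i(X_i)<R$, and \emph{large} otherwise. In the latter case, let $a_i\ge R$ be the integer part of $\log\vr^i(X_i)$. We say that an event is \emph{typical} if its probability tends to $1$ as $N\to\infty$, uniformly in $n$, $g$, $\vr$ and $t\in(0,T)$.

\emph{Small indices.} Set $\sigma^i=\vr^i\chi_{\{\vr^i<e^R\}}$ and $\delta_i=1-\int\sigma^i$. Since $\Phi(s)\ge(R-1)s$ for $s\ge e^R$, we have $\delta_i\le2H_i/R$. Define
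\begin{equation*}
 E_i(t)=(1-\delta_i)\Ent\bigl(\sigma^i_t/(1-\delta_i)\bigr),
\end{equation*}
with $E_i=0$ if $\delta_i=1$. These functions depend only on $X$ and, by \eqref{E:K},
\begin{equation}\label{E:Ei}
 \Bigl(\int_0^Tk(t)E_i(t)^p\,\d t\Bigr)^{1/p}\le\kappa E_i(0).
\end{equation}
Let $\xi_i=\log\sigma^i_t(Y_i)$ and $\zeta_i=\log\vr^i_t(Y_i)$ if $i$ is small, and let $\xi_i=\zeta_i=0$ otherwise. Given $\FF_{i-1}$, the law of $Y_i$ on the event that $i$ is small is $\sigma_t^i\mu$. Therefore $\zeta_i\ge\xi_i$ and
\begin{align*}
 \E[\zeta_i-\xi_i\,|\,\FF_{i-1}]&=\int\sigma_t^i\log\frac{\vr_t^i}{\sigma_t^i}\le\int(\vr^i_t-\sigma^i_t)=\delta_i,\\
 \bigl|\E[\xi_i\,|\,\FF_{i-1}]-E_i(t)\bigr|&=(1-\delta_i)\,|\log(1-\delta_i)|\le\delta_i,\\
 \E[\xi_i^2\,|\,\FF_{i-1}]&=\int\sigma^i_t\log^2\sigma_t^i\le CR\int\Phi(\sigma_t^i)\le CR\int\Phi(\sigma^i)\le CRH_i.
\end{align*}
In the last line we have used that $s\log^2s\le CR\,\Phi(s)$ for $s\le e^R$, Jensen's inequality, and the fact that $\Phi(0)\le\Phi(s)$ for $s\ge e^R$. Martingale differences are orthogonal, whence
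\begin{equation}\label{E:LLN}
 \E\Bigl|\sum_i\bigl(\zeta_i-E_i(t)\bigr)\Bigr|\le C\Bigl(\frac NR+\sqrt{RN}\Bigr)\le CN^{3/4}\qquad\text{for every }t\ge0.
\end{equation}
For $t=0$, combine \eqref{E:LLN} with \eqref{E:chain} and with $\log\vr(X)\le N$. This shows that the event
\begin{equation}\label{E:budget}
 \sum_iE_i(0)+\sum_{i\text{ large}}a_i\le(1+\eps)N
\end{equation}
is typical.

\emph{Large indices.} For a large index $i$, set $\psi^i=\psi[\vr^i,a_i]$. This family depends only on $X$, and does so measurably, by its construction. Apply Lemma~\ref{L:large} conditionally on $\FF_{i-1}$, and sum over $i$ and over all integers $a\ge R$. Outside an event of probability at most $C_TN\sum_{a\ge R}e^{-\eps a}$, we have
\begin{equation}\label{E:large-all}
 \log\vr^i_t(Y_i)\le\psi^i_t(Y_i)+\eps a_i\quad\text{and}\quad S\psi^i(X_i)\le\kappa a_i\qquad\text{for every large }i.
\end{equation}
Thus \eqref{E:large-all} is typical.

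\emph{Conclusion.} By \eqref{E:change} and Markov's inequality, $g(Y)\le\sum_i\log\vr^i_t(Y_i)+\eps N$ with probability at least $1-Me^{-\eps N}$. Together with \eqref{E:LLN}--\eqref{E:large-all}, this implies that the event
\begin{equation*}
 g(Y)\le U_t:=\sum_iE_i(t)+\sum_{i\text{ large}}\psi^i_t(Y_i)+4\eps N
\end{equation*}
is typical. Let $G$ be the typical event that \eqref{E:budget} and the second inequality in \eqref{E:large-all} hold. It depends only on $X$. On $G$, Minkowski's inequality and \eqref{E:Ei} yield
\begin{align*}
 \Bigl(\int_0^Tk(t)\,\E[U_t^p\,|\,X]\,\d t\Bigr)^{1/p}
 &\le\kappa\sum_iE_i(0)+\sum_{i\text{ large}}S\psi^i(X_i)+4\eps T^{m/p}N\\
 &\le\bigl(\kappa(1+\eps)+4\eps T^{m/p}\bigr)N.
\end{align*}
By \eqref{E:moments} with $q=2p$, the complement of the typical event $G\cap\{g(Y)\le U_t\}$ contributes $o(N^p)$ to $\E g(Y)^p=\int g^p\vr_t$, uniformly in $t$. Let $N\to\infty$, and then $\eps\to0$.
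\end{proof}

\section{Sharpness}\label{S:sharp}

\begin{proposition}\label{P:sharp}
Let $\beta>0$, $M>1$ and $\theta>1/K_\beta$. Then \eqref{E:main} fails.
\end{proposition}

\begin{proof}
Since $L^1(\mu)$ is separable, the supremum in \eqref{E:Gibbs} can be restricted to a sequence $\phi_1=0,\phi_2,\dots$ independent of the density. Let $h\in\HH$ be the combination, with positive weights $w_1,\dots,w_J$, of the entropy curves of densities $\sigma^1,\dots,\sigma^J$. As $\Lambda\to\infty$, the functions
\begin{equation*}
 h_\Lambda(t)=\sum_{j=1}^J\frac{w_j}{\Ent(\sigma^j)}\max_{l\le\Lambda}\int\phi_l\,\sigma^j_t
\end{equation*}
increase to $h$. If $K_\beta<\infty$, set $\alpha=1$ and $\lambda=0$. If $K_\beta=\infty$, set $\alpha=2^{-m}$. By monotone convergence we can fix $h$, $\Lambda$, $T$ and, in the second case, $\lambda>0$, in such a way that
\begin{equation*}
 A:=\alpha\int_0^Tk(t)e^{-\lambda t}h_\Lambda(t)^p\,\d t>\frac1\theta.
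\end{equation*}
Constants may now depend on these choices.

For large $N$, take disjoint sets of indices $I_j$ with $\lceil Nw_j/\Ent(\sigma^j)\rceil$ elements, and let $n$ be their total number. Let $\vr$ be the product density on $\XX^n$ whose factors with index in $I_j$ equal $\sigma^j$. Define
\begin{equation*}
 G(x)=\sum_{j=1}^J\max_{l\le\Lambda}\sum_{i\in I_j}\phi_l(x_i),\qquad F=(G-\sqrt N)_+^p,\qquad\bar F=\int F.
\end{equation*}
As $\int e^G\le\Lambda^J$, the quantities $\int(\expb(F)-1)$, $\bar F$ and $\int F^2$ are all at most $Ce^{-\sqrt N}$. Our trial function is
\begin{equation*}
 u=\alpha\int_0^\infty k(t)e^{-\lambda t}P_t(F-\bar F)\,\d t.
\end{equation*}

We check \eqref{E:constraint} for large $N$. If $K_\beta<\infty$, then $|L_n^mu|=|F-\bar F|\le\max\{F,\bar F\}$, so that $\int\expb(|L_n^mu|)\to1$. If $K_\beta=\infty$, let $\Pi=\lambda(\lambda-L_n)^{-1}$. Then $(-L_n)^mu=2^{-m}(I-\Pi)^mF$. Hence $|L_n^mu|\le\Pi'F$, where $\Pi'=2^{-m}(I+\Pi)^m$ is a Markov operator preserving $\mu^n$. The convex envelope $\Psi$ of $\expb-1$ is positive on $(0,\infty)$ and equals $\expb-1$ near infinity. So, for every $\delta>0$, we have $\expb-1\le\delta+C_\delta\Psi$. By Jensen's inequality, $\int\Psi(\Pi'F)\le\int\Psi(F)\to0$. Again, $\int\expb(|L_n^mu|)\to1$.

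It remains to bound $u$ from below. Let $v=\alpha\int_0^Tk(t)e^{-\lambda t}P_tF\,\d t$. For each $t$, the law of large numbers shows that $N^{-p}F\to h_\Lambda(t)^p$ in probability with respect to the product density $\vr_t$. By dominated convergence,
\begin{equation*}
 \int(A-N^{-p}v)_+\,\vr\le\int_0^Tk(t)\int\bigl(h_\Lambda(t)^p-N^{-p}F\bigr)_+\vr_t\,\d\mu^n\,\d t\to0.
\end{equation*}
Likewise, $N^{-1}\log\vr\to1$ in probability with respect to $\vr$. Hence, for every $\eps>0$ and large $N$,
\begin{equation*}
 \mu^n\bigl(v\ge(A-\eps)N^p\bigr)\ge\tfrac12e^{-(1+\eps)N}.
\end{equation*}
Since $F\ge0$, we have $u\ge v-N^{2m}\bar F-|z|$, where $z$ is the part of the integral defining $u$ extended over $t>N^2$. Either because $\lambda>0$ or by Lemma~\ref{L:Datko}, $\|z\|_2\le Ce^{-cN^2}$. Consequently, $u\ge(A-2\eps)N^p$ on a set of measure at least $\frac14e^{-(1+\eps)N}$. If $\eps$ is so small that $(\theta(A-2\eps))^\beta>1+\eps$, then $\int\expb(\theta|u|)\to\infty$.
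\end{proof}

\section{Proofs of Theorems~\ref{T:main} and \ref{T:OU}}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assertion (1.ii), for every $\beta>0$, is Proposition~\ref{P:sharp}. For the rest we may assume that $K_\beta<\infty$.

Let $\beta\ge1$, namely $p\le1$. By Jensen's inequality and \eqref{E:first}, $\int g^p\vr_t\le\Ent(\vr_t)^p+(\log M)^p$. Owing to \eqref{E:tensor}, condition \eqref{E:goal} holds with $K=K_\beta$. Corollary~\ref{C:reduction} yields (1.i).

Let $\beta<1$ and let $L$ be symmetric. Clearly $\theta_\beta\le\theta^{(1)}_\beta$, so we may assume that $\theta_\beta^{(1)}>0$. Take any $\kappa$ with $\kappa^p>\max\{K_\beta,1/\theta_\beta^{(1)}\}$. By Proposition~\ref{P:split} and Corollary~\ref{C:reduction}, it suffices to verify (W) for every $T$.

Choose $\theta<\theta^{(1)}_\beta$ with $\kappa^p\theta>1$. Let $\psi\ge0$ satisfy $\int e^\psi\le2$, and set $f=\psi^p-\int\psi^p$. Then $\int\psi^p\le C$ and $\int\expb(|f|)\le C$. Thus, if $u$ is given by \eqref{E:rep}, the integral $\int\expb(\theta|u|)$ is bounded independently of $\psi$. Suppose that the set $\{S\psi>\kappa r\}$ has measure at least $e^{-r}$, where $r\ge2$ is so large that $T_r\ge T$. Let $\vr\le e^r$ be its normalized indicator. By \eqref{E:tail1}, and by \eqref{E:moments} applied to $(\theta|u|)^\beta$ at $t=0$,
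\begin{equation*}
 \kappa^pr^p\le\int_0^{T_r}k(t)\int\psi^p\vr_t\,\d\mu\,\d t\le\int u\vr+C\log^mr\le\frac{(r+C_\theta)^p}\theta+C\log^mr.
\end{equation*}
This is impossible beyond a value of $r$ independent of $\psi$, and \eqref{E:W} follows.
\end{proof}

The proof of Theorem~\ref{T:OU} uses the following representation of the entropy, due to F\"ollmer; see \cite{Leh}.

\begin{theoremalph}[Entropy and drifts]\label{T:Follmer}
Let $W$ be a standard Brownian motion in $\R^d$ with respect to some filtration, and let $v$ be a progressively measurable process. The entropy of the law of $W_1+\int_0^1v_s\,\d s$ with respect to $\gamma_d$ is at most $\frac12\E\int_0^1|v_s|^2\,\d s$. Every law with finite entropy admits such a representation for which equality holds.
\end{theoremalph}

\begin{proof}[Proof of Theorem~\ref{T:OU}]
The measure $P_t(x,\cdot)$ is Gaussian, with mean $e^{tB}x$ and covariance $\Sigma_t=I-e^{tB}e^{tB^T}$. Set $h_D(t)=\tr(e^{tB}De^{tB^T})$. The translate of $\gamma_d$ by a unit vector $a$ has entropy curve $|e^{tB}a|^2$. Hence every $h_D$ belongs to $\HH$.

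Conversely, let $0<\Ent(\vr)<\infty$, and represent $\vr\gamma_d$ as in Theorem~\ref{T:Follmer}, with equality. If $W'$ is an independent Brownian motion, then $\widetilde W=e^{tB}W+\Sigma_t^{1/2}W'$ is a standard Brownian motion, and $\widetilde W_1+\int_0^1e^{tB}v_s\,\d s$ has density $\vr_t$. Thus
\begin{equation*}
 \Ent(\vr_t)\le h_D(t)\Ent(\vr)\quad\text{for all }t,\qquad\text{where }D=\frac1{2\Ent(\vr)}\,\E\int_0^1v_sv_s^T\,\d s.
\end{equation*}
Therefore $K_\beta$ equals the right-hand side of \eqref{E:OU-constant}. Theorem~\ref{T:main} settles the case $\beta\ge1$.

If $\beta<1$, it remains to verify \eqref{E:W} for all admissible families, every $T$ and every $\kappa>K_\beta^{1/p}$. The matrices $\Sigma_t$ are non-decreasing, analytic in $t$, and tend to $I$. Hence $0<\det\Sigma_t\le1$ for $t>0$, and $|\log\det\Sigma_t|\le C(1+|\log t|)$. The density $q$ of $P_t(x,\cdot)$ with respect to $\gamma_d$ satisfies $\log q(y)\le\frac12|y|^2+\frac12|\log\det\Sigma_t|$. If $Y$ has law $P_t(x,\cdot)$ and $\psi$ is admissible, then $\E[e^{\psi_t(Y)}/q(Y)]\le2$. It follows that
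\begin{equation*}
 \bigl(\E\,\psi_t(Y)^p\bigr)^{1/p}\le\tfrac12|e^{tB}x|^2+C(1+|x|+|\log t|).
\end{equation*}
By Minkowski's inequality, $S\psi(x)\le\frac12K_\beta^{1/p}|x|^2+C_T(1+|x|)$. Since $e^{s|x|^2/2}$ is integrable with respect to $\gamma_d$ for every $s<1$, inequality \eqref{E:W} follows.
\end{proof}

\section{Critical inequalities and Gross' inequality}\label{S:critical}

Until the proof of Theorem~\ref{T:Gross}, we assume \eqref{E:Nelson}, and constants depend only on $m$, $\beta$ and $M$. Property \eqref{E:Nelson} passes to adjoints and to products. Hence, for bounded densities on $\XX^n$,
\begin{equation}\label{E:hyper}
 \|\vr_t\|_{1+s}\le\|\vr\|_{1+se^{-2t}}\qquad\text{for }s>0.
\end{equation}
Differentiation at $s=0$ and truncation show that $\bar h(t)\le e^{-2t}$. In particular, Lemma~\ref{L:Datko} applies.

Let $u$ obey \eqref{E:constraint}, and set $f=(-L_n)^mu$, $g=|f|^\beta$ and $\theta=(2p)^m$. We consider bounded densities $\vr$ such that
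\begin{equation}\label{E:flat}
 \|\vr\|_{1+s}\le e^{Ns(1+3s)}\qquad\text{for }s\in(0,1],
\end{equation}
and we write $b=b(t)=Ne^{-2t}$. Note that $\int_0^\infty k(t)b^p\,\d t=N^p/\theta$. By \eqref{E:hyper}, $\|\vr_t\|_{1+s}\le e^{bs(1+3s)}$. H\"older's inequality with $s=\eps/(1-\eps)$ gives, for every function $\phi$,
\begin{equation}\label{E:Laplace}
 \int e^{\eps(\phi-b)}\vr_t\le e^{14b\eps^2}\Bigl(\int e^\phi\Bigr)^\eps\qquad\text{for }\eps\in(0,\tfrac12].
\end{equation}
The choice $s=1$ gives
\begin{equation}\label{E:late}
 \Bigl|\int f\vr_t\Bigr|\le\|f\|_2\|\vr_t-1\|_2\le\|f\|_2\,(e^{8b}-1)^{1/2}.
\end{equation}

The share of $\int e^g$ carried by the values of $g$ near $b$ is measured by
\begin{equation*}
 \omega(b)=b^{-2}+\int\exp\Bigl(g-\frac{|g-b|}{\sqrt b}\Bigr)\qquad\text{for }b\ge1.
\end{equation*}
Since $|g-b|/\sqrt b\ge|\sqrt g-\sqrt b|$, Fubini's theorem yields
\begin{equation}\label{E:omega}
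 \int_1^\infty\omega(b)\,\frac{\d b}{\sqrt b}\le1+4M.
\end{equation}

\begin{lemma}\label{L:window}
Assume \eqref{E:flat}, and let $b_0=\max\{4,4p^2\}$. If $b\ge b_0$, then
\begin{equation*}
 \int g^p\vr_t\le b^p+pb^{p-1}\bigl(\log\omega(b)+C\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Set $y=g-b$, $\eta=b^{-1/2}\le\frac12$ and $\eps=p/b\le\eta/2$. Then $g^p\le b^pe^{\eps y}$. We claim that
\begin{equation}\label{E:elementary}
 e^{\eps y}-1\le\frac{e^{\eps(y-\eta|y|)}-1}{1+\eta}+4\eps e^{\eta y}.
\end{equation}
For $y\le0$ this holds without the last term, by convexity. For $y>0$, the left-hand side minus the fraction equals
\begin{equation*}
 e^{\eps y}-e^{\eps(1-\eta)y}+\frac\eta{1+\eta}\bigl(e^{\eps(1-\eta)y}-1\bigr)\le2\eps\eta y\,e^{\eps y}\le4\eps e^{\eta y}.
\end{equation*}
By \eqref{E:Laplace}, with $\phi=g$ and $\eta$ in place of $\eps$, we have $\int e^{\eta y}\vr_t\le C$. By \eqref{E:Laplace} with $\phi=g-\eta|y|$,
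\begin{equation*}
 \int e^{\eps(y-\eta|y|)}\vr_t\le e^z,\qquad\text{where }z=\eps\bigl(14p+\log\omega(b)\bigr).
\end{equation*}
As $b^{-2}\le\omega(b)\le M+1$, we have $|z|\le C(\log b)/b$. Hence $(e^z-1)/(1+\eta)\le z+C/b$. Integrating \eqref{E:elementary} against $\vr_t$ now gives $\int e^{\eps y}\vr_t\le1+\eps(\log\omega(b)+C)$, as required.
\end{proof}

\begin{lemma}\label{L:gain}
Let $\beta\le1$. There exist $\sigma>\frac12$ and $N_0$ such that, if \eqref{E:flat} holds with $N\ge N_0$, then
\begin{equation*}
 \theta\int u\vr\le(N-\sigma\log N)^p.
\end{equation*}
\end{lemma}

\begin{proof}
Let $t_0=\frac12\log(N/b_0)\ge1$. Use \eqref{E:rep}, then Lemma~\ref{L:window} for $t\le t_0$, and \eqref{E:late} for $t>t_0$. Since $\log\omega(b)\le\sqrt b\,\omega(b)-\frac12\log b$, we obtain
\begin{equation}\label{E:gain}
 \int u\vr\le\frac{N^p}\theta+p\int_0^{t_0}k(t)b^{p-1}\Bigl(\sqrt b\,\omega(b)+C-\tfrac12\log b\Bigr)\d t+Ct_0^{m-1}.
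\end{equation}
By \eqref{E:omega} and a change of variables, $\int_0^{t_0}\sqrt b\,\omega(b)\,\d t\le C$.

If $p>1$, then $b^{p-1}=N^{p-1}e^{-2(p-1)t}$ and $\frac12\log b=\frac12\log N-t$. Thus \eqref{E:gain} gives
\begin{equation*}
 \theta\int u\vr\le N^p-p\sigma_0N^{p-1}\log N+CN^{p-1},\qquad\text{where }\sigma_0=\frac12\Bigl(\frac p{p-1}\Bigr)^m>\frac12.
\end{equation*}
By Bernoulli's inequality, any $\sigma\in(\frac12,\sigma_0)$ will do. If $p=1$, we use that $\frac12\log b\ge t_0-t$. Then \eqref{E:gain} gives $\theta\int u\vr\le N-ct_0^{m+1}+Ct_0^m$, and we may take $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:critical}]
It suffices to estimate the integral of $e^w$, where $w=(\theta u_+)^\beta$.

(i) For $j\in\N$, set
\begin{equation*}
 A_j=\{j^2\le w<(j+1)^2\}\qquad\text{and}\qquad Z_j=\int_{A_j}e^w.
\end{equation*}
Suppose that $Z_j>0$ and $j^2\ge2N_0$, and let $\vr=e^w\chi_{A_j}/Z_j$. On $A_j$, the function $\log\vr$ takes values in an interval of length at most $3j$, and its mean with respect to $\vr$ is $\Ent(\vr)$. By Hoeffding's lemma,
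\begin{equation*}
 \log\int\vr^{1+s}\le s\Ent(\vr)+\tfrac98j^2s^2.
\end{equation*}
So \eqref{E:flat} holds with $N=\max\{\Ent(\vr),j^2/2\}$. By Jensen's inequality and Lemma~\ref{L:gain},
\begin{equation*}
 j^2\le\int w\vr\le\Bigl(\theta\int u\vr\Bigr)^\beta\le N-\sigma\log N.
\end{equation*}
In particular, $N=\Ent(\vr)\ge j^2$. As $\Ent(\vr)=\int w\vr-\log Z_j$, we conclude that $Z_j\le j^{-2\sigma}$. Since $2\sigma>1$, summation over $j$ proves (i).

(ii) Let $N\ge e^2$, and let $\vr\le e^N$ be a density, so that \eqref{E:flat} holds. Set $t_1=\frac12\log N\ge1$. For $t\le t_1$, Jensen's inequality and \eqref{E:first} give $\int g^p\vr_t\le(b+\log M)^p\le b^p+b^{p-1}\log M$. For $t>t_1$ we use \eqref{E:late}. Since $\int_{t_1}^\infty k(t)b^p\,\d t\ge k(t_1)/(2p)$, we obtain
\begin{equation*}
 \int u\vr\le\frac{N^p}\theta-k(t_1)\Bigl(\frac1{2p}-C(m,\beta)\bigl(\log M+\|f\|_2\bigr)\Bigr).
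\end{equation*}
For every $\delta>0$ we have $\|f\|_2^2\le\delta+C(\delta,\beta)(M-1)$. Hence, if $M$ is close enough to $1$, then $\theta\int u\vr\le N^p-c$. As in the proof of Corollary~\ref{C:reduction}, this implies that
\begin{equation*}
 \mu^n(\theta u>\tau)\le e^{-(\tau+c)^\beta}\le e^{-\tau^\beta-c\tau^{\beta-1}}\qquad\text{for }\tau\ge e^2,
\end{equation*}
and (ii) follows.

Finally, $\theta_\beta\ge(2/\beta)^m$, by (i) if $\beta\le1$, and by Theorem~\ref{T:main} and the bound $\bar h(t)\le e^{-2t}$ if $\beta>1$. Assume that $L$ is symmetric and that $-1$ is in its spectrum. Given $T,\eps>0$, there is a bounded function $v\ne0$ with mean zero such that $\|P_tv\|_2^2\ge(1-\eps)e^{-2t}\|v\|_2^2$ for $t\le T$. As $\delta\to0$, the entropy curve of $1+\delta v$ tends to $\|P_tv\|_2^2/\|v\|_2^2$. Therefore $K_\beta\ge(\beta/2)^m$, and Proposition~\ref{P:sharp} gives $\theta_\beta\le(2/\beta)^m$.
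\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Gross}]
By Gross' theorem \cite{Gro}, assertion (i) is equivalent to \eqref{E:Nelson}; see also \cite[Chapter~5]{BGL}. Hence (i) implies (ii), by Theorem~\ref{T:critical}. It is clear that (ii) implies (iii).

Assume (iii). By Proposition~\ref{P:sharp}, $\liminf_{\beta\to0^+}\beta^{-m}K_\beta\le2^{-m}$. Let $\vr$ be a non-constant density in the domain of $L$, bounded and bounded away from zero. Its entropy curve $h$ has a right derivative $-D$ at $0$, where, by the chain rule,
\begin{equation*}
 D=\frac{\EE(\vr,\log\vr)}{\Ent(\vr)}=\frac{4\,\EE(\sqrt\vr,\sqrt\vr)}{\Ent(\vr)}.
\end{equation*}
By Fatou's lemma,
\begin{equation*}
 2^{-m}\ge\liminf_{\beta\to0^+}\int_0^\infty k(s)\,h(\beta s)^{1/\beta}\,\d s\ge\int_0^\infty k(s)e^{-Ds}\,\d s=D^{-m}.
\end{equation*}
Thus $D\ge2$, which is (i) for $\phi=\sqrt\vr$.

Now let $\phi$ be a function in the domain of $\EE$, with unit norm, and lying between two positive constants. The above applies to $\vr=P_s(\phi^2)$, which converges to $\phi^2$ in the norm of the form as $s\to0^+$. Hence (i) holds for $\phi$. The general case follows on replacing $\phi$ by the normalization of $\min\{\max\{|\phi|,\delta\},1/\delta\}$ and letting $\delta\to0^+$, since truncation does not increase $\EE$.
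\end{proof}

\end{document}
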